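# Toric mirror symmetry by Mayer–Vietoris

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of homological mirror symmetry for smooth toric stacks, in the form proved by Shende. It covers every simplicial stacky fan, complete or not, every shift of the skeleton, and unbounded complexes over any commutative ring. The mirror functor is pullback along the map $x\mapsto\lceil x\rceil$. The only microlocal theorem used is Kashiwara's non-characteristic deformation lemma.

## 1. Introduction

### 1.1 Statement

Fix a commutative ring $k$. All categories are unbounded derived $\infty$-categories, and $\Gamma$ and $\operatorname{Hom}$ are derived. We write $\operatorname{Sh}_\Lambda$ for complexes of sheaves of $k$-modules with microsupport in $\Lambda$.

Let $K$ be a nonempty family of subsets of $\{1,\dots,n\}$, closed under taking subsets, and let $M\subset\mathbb Z^n$ be a subgroup. For any $I\subset\{1,\dots,n\}$ put
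$$S=k[z_1,\dots,z_n],\qquad S_I=S[z_j^{-1}:j\notin I].$$
The Cox construction [C] gives the stack
$$Y=[(\mathbb A^n\setminus Z)/G],\qquad \mathbb A^n\setminus Z=\bigcup_{I\in K}\operatorname{Spec}S_I,\qquad G=\operatorname{Spec}k[\mathbb Z^n/M].$$

Let $V\subset\mathbb R^n$ be an affine subspace with $V+M=V$, and let $V_0$ be its space of directions. Let $b_i\in V_0^*$ be the restriction of the $i$-th coordinate, and let $\sigma_I$ be the cone spanned by the $b_i$ with $i\in I$. Call $V$ **admissible** if, for all $I,J\in K$,
$$(b_i)_{i\in I}\text{ is linearly independent},\qquad \sigma_I\cap\sigma_J=\sigma_{I\cap J}.\tag{1}$$
The skeleton is the closed set
$$\Lambda=\Lambda_V=\bigcup_{I\in K}\{x\in V: x_i\in\mathbb Z\text{ for all }i\in I\}\times(-\sigma_I)\ \subset\ T^*V .$$
We use the same symbol for its image in $T^*(V/M)$.

**Theorem.** *For every admissible $V$ there is an equivalence*
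$$\Phi_V:\operatorname{QCoh}(Y)\xrightarrow{\ \sim\ }\operatorname{Sh}_{\Lambda_V}(V/M).$$
*If $V'\subset V$ are both admissible, then $\Phi_{V'}$ is $\Phi_V$ followed by restriction. Hence restriction is an equivalence*
$$\operatorname{Sh}_{\Lambda_V}(V/M)\xrightarrow{\ \sim\ }\operatorname{Sh}_{\Lambda_{V'}}(V'/M).$$

Two special cases give the results of Shende [S].

* The space $V=\mathbb R^n$ is admissible for every $K$. Here $(V/M,\Lambda_V)$ is Shende's $(A,\Lambda_{Z,M})$, and we obtain [S, Proposition 9].
* Suppose $K$ and $M$ come from a simplicial stacky fan. Then $V'=\gamma+M_{\mathbb R}$ is admissible for every $\gamma\in\mathbb R^n$: the $b_i$ are the chosen ray generators, and (1) is the definition of a simplicial fan. Here $(V'/M,\Lambda_{V'})$ is Shende's $(A_\gamma,\Lambda_{Z,M,\gamma})$.

Together they give [S, Theorem 14] and toric mirror symmetry:
$$\operatorname{QCoh}(Y)\simeq\operatorname{Sh}_{\Lambda_{Z,M}}(A)\xrightarrow[\text{restriction}]{\sim}\operatorname{Sh}_{\Lambda_{Z,M,\gamma}}(A_\gamma).$$
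The category $\operatorname{QCoh}$ is written $\operatorname{Coh}$ in [S].

### 1.2 Previous proofs

The correspondence goes back to Bondal [B]. Fang, Liu, Treumann and Zaslow [FLTZ1, FLTZ2] introduced the skeleton and proved the equivariant version for complete fans. Treumann [T] proved non-equivariant full faithfulness for complete toric varieties. The equivalence was then established in several ways.

* Kuwagaki [Ku] proved it over $\mathbb C$ for a class of toric stacks that includes singular and non-complete varieties. He glues the affine cases using convolution and Tamarkin's projectors. Vaintrob [Va] independently treated smooth complete varieties.
* Zhou [Z1] treated smooth projective varieties. He takes full faithfulness from [FLTZ1, T] and proves generation by deforming twisted polytope sheaves. Bai and Hu [BH] extend this case to spectral coefficients.
* Shende [S] starts from $\mathbb A^1$ and applies a Künneth theorem, removal of microsupport by categorical quotients, and the 1-affineness of $BG$ [G]. He then constructs a deformation of Weinstein pairs and invokes invariance of sheaf categories under such deformations [Z2, NS].

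More recently, Kuwagaki and Zhang [KZ] proved a related gluing theorem for arbitrary fans, using microlocal cut-off and a resolution of the convolution unit.

### 1.3 What is new

The contribution is the proof. It uses standard homological algebra, elementary facts about polyhedra, and the three properties of sheaf cohomology in §2. It needs no convolution, microlocal projectors, constructibility or involutivity theorems, gluing of categories, de-equivariantization, or symplectic geometry. It assumes no previously known case of the correspondence. Like [S], it does not treat singular toric varieties.

The main new step is Lemma 4, a bisection argument valid for every sheaf on $V$. It reduces generation to two kinds of cones of covectors: those inside one cone of the fan, and those meeting the fan only at the origin. One Morse lemma handles both kinds, so completeness and projectivity play no role. Also, our functor visibly commutes with restriction, so the comparison of $A$ with $A_\gamma$ needs no separate argument.

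Several ideas are borrowed. The rounding map defines Bondal's stratification; see also [FH, FS]. Constant sheaves on translated dual cones come from [FLTZ1]. Non-characteristic deformation is used for this problem in [Ku, Z1, KZ]. The family of slices of $\mathbb R^n/M$ is from [S].

## 2. Facts about sheaves

For a sheaf $F$ on a manifold, the microsupport $SS(F)$ is the smallest closed subset of the cotangent bundle with the following property. If $\psi$ is $C^1$ near $x$, with $\psi(x)=0$ and $(x,d\psi_x)\notin SS(F)$, then $(\Gamma_{\{\psi\ge0\}}F)_x=0$. This vanishing says that
$$F_x\xrightarrow{\ \sim\ }\operatorname*{colim}_{B\ni x}\Gamma(B\cap\{\psi<0\},F).\tag{2}$$
By definition, the condition $SS(F)\subset\Lambda$ is local and is preserved by shifts and cones.

We use the following facts.

**(F1) Descent.** The functor $\Gamma(-,F)$ satisfies Mayer–Vietoris and Čech descent. It takes increasing unions of open sets to homotopy limits.

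**(F2) Homotopy invariance.** On locally closed subsets of $\mathbb R^n$, cohomology with coefficients in a constant complex is homotopy invariant [KS, §2.7]. This includes unbounded complexes, because these spaces have finite cohomological dimension.

**(F3) Non-characteristic deformation** ([KS, Proposition 2.7.2]; for unbounded complexes over any ring, [RS, §2]). Let $(W_t)_{t\in\mathbb R}$ be open subsets of a Hausdorff space $X$. Assume:

* $W_t=\bigcup_{s<t}W_s$ for all $t$;
* $\overline{W_t\setminus W_s}$ is compact for $s\le t$;
* $(\Gamma_{X\setminus W_t}F)_x=0$ whenever $s\le t$ and $x\in\bigcap_{r>s}\overline{W_r\setminus W_s}$.

Then $\Gamma(\bigcup_sW_s,F)\to\Gamma(W_t,F)$ is an isomorphism for all $t$.

## 3. The functor

Fix an admissible $V$, and let $p:V\to V/M$ be the projection.

Recall that $\operatorname{QCoh}([\mathbb A^n/G])$ is the derived category $\mathcal D$ of $\mathbb Z^n/M$-graded $S$-modules. Pushforward along the quasi-compact open immersion $Y\subset[\mathbb A^n/G]$ is fully faithful and preserves colimits. We use it to regard $\operatorname{QCoh}(Y)$ as a subcategory of $\mathcal D$.

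This subcategory contains every complex of graded $S_J$-modules with $J\in K$. Call these **chart complexes**. The Čech complex builds every object of $\operatorname{QCoh}(Y)$ from finitely many chart complexes by shifts and cones. In particular, the modules $S_I(-a)$, for $I\in K$ and $a\in\mathbb Z^n$, generate $\operatorname{QCoh}(Y)$ under shifts and colimits.

For a graded module $E$ and $a\in\mathbb Z^n$, let $E_a$ be the piece of degree $a+M$. The maps $z^{a'-a}:E_a\to E_{a'}$, for $a\le a'$, form a diagram on the poset $\mathbb Z^n$. Such a diagram is a sheaf for the topology whose open sets are the upward closed sets. The coordinatewise ceiling $V\to\mathbb Z^n$ is continuous for this topology, since
$$\lceil x_i\rceil\ge a_i\iff x_i>a_i-1.$$
Pulling back gives an $M$-equivariant sheaf $\widetilde E$ on $V$, with stalks
$$\widetilde E_x=E_{\lceil x\rceil}.$$
It descends to a sheaf $\Phi E=\Phi_VE$ on $V/M$.

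The functor $\Phi$ is exact and preserves direct sums. Applied termwise, it gives a colimit-preserving functor $\mathcal D\to\operatorname{Sh}(V/M)$. By construction it commutes with restriction to $V'\subset V$. It remains to prove that it restricts to an equivalence $\operatorname{QCoh}(Y)\to\operatorname{Sh}_\Lambda(V/M)$.

For any $I\subset\{1,\dots,n\}$ and $a\in\mathbb R^n$ put
$$U_I(a)=\{x\in V:x_i>a_i\text{ for all }i\in I\}.$$
Let $a\in\mathbb Z^n$ and $\mathbf 1=(1,\dots,1)$. The stalk of $\Phi S_I(-a)$ at $p(x)$ has a basis of monomials $z^{\lceil y\rceil-a}$, one for each $y\in(x+M)\cap U_I(a-\mathbf 1)$. So the section $y\mapsto z^{\lceil y\rceil-a}$ defines an isomorphism $p_!k_{U_I(a-\mathbf 1)}\cong\Phi S_I(-a)$. As $p$ is a covering map, adjunction gives
$$\operatorname{Hom}(\Phi S_I(-a),F)=\Gamma(U_I(a-\mathbf 1),p^{-1}F).\tag{3}$$

**Lemma 1.** *Let $J\in K$, and let $E$ be a complex of graded $S_J$-modules.*

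*(a) Let $W\subset V$ be open and convex. Suppose $x\in W$ satisfies $\lceil x_j\rceil\le\lceil y_j\rceil$ for all $y\in W$ and $j\in J$. Then $\Gamma(W,\widetilde E)\to\widetilde E_x$ is an isomorphism.*

*(b) $SS(\widetilde E)\subset\Lambda$.*

*Proof.* In (a) we can exhaust $W$ by its intersections with balls about $x$, and (b) is local. So in both parts we may work on a bounded open set $W$.

The $z_i$ with $i\notin J$ act invertibly on $E$. Hence $\widetilde E|_W$ is pulled back from a diagram on the finite poset
$$P=\{(\lceil y_j\rceil)_{j\in J}:y\in W\}.$$
For $c\in P$ and a complex $Q$ of $k$-modules, let $Q_{\le c}$ be the diagram that is constant with value $Q$ on $\{a\le c\}$ and zero elsewhere.

Every diagram $D$ on $P$ is built from finitely many of these by shifts and cones. Indeed, suppose $D$ is acyclic outside a downward closed set $P'$, and take $c$ maximal in $P'$. The cone of the natural map $D\to(D_c)_{\le c}$ is acyclic outside $P'\setminus\{c\}$, so we can induct on $|P'|$.

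The pullback of $Q_{\le c}$ is the constant sheaf $Q_C$ on the closed convex set
$$C=\{y\in V:y_j\le c_j\text{ for all }j\in J\}.$$
It therefore suffices to prove both statements for $Q_C$.

(a) The set $W\cap C$ is convex, and it contains $x$ if it is nonempty. Apply (F2).

(b) This is the standard computation for a convex cone, which we include to cover arbitrary $Q$. We check (2) when $(x,d\psi_x)\notin\Lambda$, and may assume $x\in C$. Put $I=\{j\in J:x_j=c_j\}$. Then $d\psi_x\notin-\sigma_I$, so some $v\in V_0$ has $d\psi_x(v)<0$ and $v_i\le0$ for all $i\in I$.

Let $B$ be any ball about $x$ on which $d\psi(v)<0$ and $y_j<c_j$ for $j\in J\setminus I$. Rescale $v$ so that $x+v\in B$. Choose a smaller ball $B'$ about $x$ with $B'+v\subset B\cap\{\psi<0\}$. Translation by $tv$, for $0\le t\le1$, is a homotopy from the inclusion
$$B'\cap C\cap\{\psi<0\}\hookrightarrow B\cap C\cap\{\psi<0\}$$
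to a map into the convex subset $(B'+v)\cap C$, which contains $x+v$. So these sets are nonempty and the inclusion is null-homotopic. By (F2), the colimit in (2) is $Q$. ∎

By (b), $\Phi$ maps $\operatorname{QCoh}(Y)$ into $\operatorname{Sh}_\Lambda(V/M)$.

**Proposition 2.** *$\Phi$ is fully faithful on $\operatorname{QCoh}(Y)$.*

*Proof.* It suffices to show that $\Phi$ is an isomorphism on $\operatorname{Hom}(S_I(-a),E)$, where $I,J\in K$ and $E$ is a complex of graded $S_J$-modules.

Two polyhedral cones that meet in a common face are separated by a hyperplane meeting each in exactly that face [Fu, §1.2]. So (1) gives $v\in V_0$ with
$$v_i>0\ \text{ on }I\setminus J,\qquad v_i=0\ \text{ on }I\cap J,\qquad v_i<0\ \text{ on }J\setminus I.$$
By linear independence, choose $x^0\in V$ with $x^0_i=a_i$ for $i\in I$. For $t\in\mathbb N$ put $x^t=x^0+tv$. Let $a^t$ be obtained from $a$ by replacing $a_j$ with $\lceil x^t_j\rceil$ for each $j\in J\setminus I$.

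These entries decrease to $-\infty$. Hence $S_I(-a)$ is the increasing union of its submodules
$$z^{a^t-a}S_{I\cup J}\cong S_{I\cup J}(-a^t).$$
Since $\Phi$ preserves colimits, it suffices to treat these submodules in place of $S_I(-a)$.

Now $E$ is a complex of modules over the localization $S_{I\cup J}$ of $S$, so $\operatorname{Hom}(S_{I\cup J}(-a^t),E)=E_{a^t}$. Put $W=U_{I\cup J}(a^t-\mathbf 1)$. Then $x^t\in W$, and $\lceil x^t_j\rceil=a^t_j$ for every $j\in J$. By (3), the map we must study is the first arrow in
$$E_{a^t}\longrightarrow\Gamma(W,\widetilde E)\longrightarrow\widetilde E_{x^t}=E_{\lceil x^t\rceil}.$$
The second arrow is an isomorphism by Lemma 1(a). The composite is multiplication by $z^{\lceil x^t\rceil-a^t}$. This monomial involves only variables outside $J$, so it is invertible on $E$. Hence the first arrow is an isomorphism. ∎

## 4. Two lemmas about sheaves on an affine space

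In this section $F$ is any object of $\operatorname{Sh}(V)$, and the fan plays no role. The first lemma is a Morse lemma for polyhedra. We prove it by rounding the corners and cutting off at infinity.

**Lemma 3.** *Let $g_1,\dots,g_m$ be affine functions on $V$, with $m\ge1$. Put $g=\max_jg_j$, and let $0<T\le\infty$. Suppose there are $\eta>0$ and closed sets $\Xi_j\subset V_0^*$ such that, for each $j$:*

*(i) $SS(F)_x\subset\Xi_j$ whenever $-\eta<g_j(x)<T$;*

*(ii) $\Xi_j$ contains no convex combination $\sum_iw_i\,dg_i$ with $w_j>0$.*

*Then $\Gamma(\{g<T\},F)\to\Gamma(\{g<0\},F)$ is an isomorphism.*

*Proof.* Fix an origin and a Euclidean norm on $V$. The convex combinations with $w_j\ge1/m$ form a compact set. By (ii), there is $\delta>0$ such that, for every $j$, this set has distance at least $\delta$ from $\Xi_j$.

For $\varepsilon>0$ with $\varepsilon\log m<\eta$, put
$$f=\varepsilon\log\sum_je^{g_j/\varepsilon}.$$
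Then $g\le f\le g+\varepsilon\log m$. The differential $df_x$ is a convex combination of the $dg_i$, and $w_j\ge1/m$ for any $j$ with $g_j(x)=g(x)$. Applying (i) to such a $j$ gives
$$\operatorname{dist}(df_x,SS(F)_x)\ge\delta\qquad\text{whenever }0\le f(x)<T.\tag{4}$$

Let $\chi:V\to[0,T)$ be smooth and compactly supported, with $|d\chi|<\delta$. Put $W_t=\{f<\bar t\chi\}$, where $\bar t$ is the point of $[0,1]$ nearest to $t$. The first two hypotheses of (F3) are clear.

A point $x$ in the third hypothesis satisfies $f(x)\le\bar t\chi(x)$. If the inequality is strict, then $x\in W_t$ and there is nothing to prove. Otherwise (4) shows that $d(f-\bar t\chi)_x\notin SS(F)_x$, which gives the required vanishing. Hence
$$\Gamma(\{f<\chi\},F)\xrightarrow{\sim}\Gamma(\{f<0\},F).$$

There is a sequence of such functions $\chi$ increasing pointwise to $T$. Take $T_r\beta(x/R_r)$, where $\beta$ is a radially nonincreasing bump function with $\beta(0)=1$, the numbers $T_r<T$ increase to $T$, and $R_r$ increases to $\infty$ fast enough. By (F1),
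$$\Gamma(\{f<T\},F)\xrightarrow{\sim}\Gamma(\{f<0\},F).$$
Finally, $f$ is the logarithm of the $\ell^{1/\varepsilon}$-norm of $(e^{g_j})_j$, so $f$ decreases to $g$ as $\varepsilon\downarrow0$. Apply (F1) again. ∎

For a polyhedral cone $\tau\subset V_0^*$, let $\tau^\vee\subset V_0$ be the set of vectors that are nonnegative on $\tau$. A cone is *pointed* if it contains no line.

**Lemma 4 (bisection).** *Let $B\subset V$ be open and convex, with $\Gamma(B,F)\ne0$. Let $\mathcal H\subset V_0$ be finite. Then there is a pointed polyhedral cone $\tau\subset V_0^*$ such that*
$$\Gamma(B+\tau^\vee,F)\neq0$$
*and each $v\in\mathcal H$ has constant sign ($+$, $0$ or $-$) on $\tau\setminus\{0\}$.*

*Proof.* Put $h(\tau)=\Gamma(B+\tau^\vee,F)$, and call $\tau$ *visible* if $h(\tau)\ne0$. By hypothesis, $V_0^*$ is visible.

Let $W$ be convex and $v\in V_0$. The sets $W+\mathbb R_{\ge0}v$ and $W-\mathbb R_{\ge0}v$ have union $W+\mathbb Rv$ and, by convexity, intersection $W$. Take $W=B+\tau^\vee$ and use $(\tau\cap\{v\ge0\})^\vee=\tau^\vee+\mathbb R_{\ge0}v$. Mayer–Vietoris gives an exact triangle
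$$h(\tau\cap\{v=0\})\to h(\tau\cap\{v\ge0\})\oplus h(\tau\cap\{v\le0\})\to h(\tau).\tag{5}$$
So when a visible cone is cut by $v$, one of the three pieces is visible.

Cut successively by a basis of $V_0$ and by the elements of $\mathcal H$. We obtain a visible pointed cone $\tau$ on which each $v\in\mathcal H$ is either nonnegative or nonpositive.

Fix $v\in\mathcal H$. Replacing it by $-v$ if necessary, assume $v\ge0$ on $\tau$. We find a visible subcone on whose nonzero elements $v$ has constant sign. Doing this for each $v$ in turn proves the lemma.

If some visible subcone has $v>0$ away from the origin, we are done. Suppose there is none. Choose $u\in V_0$ positive on $\tau\setminus\{0\}$, and cut $\tau$ by $\varepsilon u-v$, where $\varepsilon>0$. The pieces $\tau\cap\{v\ge\varepsilon u\}$ and $\tau\cap\{v=\varepsilon u\}$ are not visible. By (5), the restriction map
$$\Gamma\big(B+\tau^\vee+\mathbb R_{\ge0}(\varepsilon u-v),\,F\big)\longrightarrow h(\tau)$$
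is an isomorphism.

These open sets increase as $\varepsilon\downarrow0$, because $u\in\tau^\vee$. Their union is $B+\tau^\vee-\mathbb R_{\ge0}v$, because $B$ is open. By (F1),
$$h(\tau\cap\{v\le0\})\cong h(\tau)\neq0.$$
So $\tau\cap\{v\le0\}$ is a visible subcone on which $v$ vanishes. ∎

## 5. Essential surjectivity

**Proposition 5.** *Let $F\in\operatorname{Sh}_\Lambda(V)$. If $\Gamma(U_I(c),F)=0$ for all $I\in K$ and $c\in\mathbb Z^n$, then $F=0$.*

*Proof.* Call an open set $W$ *null* if $\Gamma(W,F)=0$. Taking $I=\emptyset$ shows that $V$ is null.

Suppose $F\neq0$. Then some bounded open convex polytope $B$ is not null, since these sets form a basis of the topology. Choose a finite $\mathcal H\subset V_0$ such that each $\sigma_I$, $I\in K$, is defined by some of the inequalities $v\ge0$ with $v\in\mathcal H$. Let $\tau$ be given by Lemma 4, so that $W=B+\tau^\vee$ is not null.

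By constancy of signs, if one nonzero element of $\tau$ lies in $\sigma_I$, then $\tau\subset\sigma_I$. This leaves two cases. In each we show that $W$ is null, a contradiction.

*Case 1: $\tau\subset\sigma_I$ for some $I\in K$.* If $I=\emptyset$ then $W=V$, so assume $I\ne\emptyset$.

We first show that $U_I(a)$ is null whenever $a_i\notin\mathbb Z$ for all $i\in I$. Put $c=\lfloor a\rfloor$. We apply Lemma 3 with $T=1$ and, for $i\in I$,
$$g_i(x)=\frac{a_i-x_i}{a_i-c_i},\qquad \Xi_i=\bigcup_{J\in K,\ i\notin J}(-\sigma_J).$$
For small $\eta$, the inequalities $-\eta<g_i(x)<1$ force $c_i<x_i<c_i+1$. Then $x_i\notin\mathbb Z$, so $\Lambda_x\subset\Xi_i$. This is (i). A convex combination of the $dg_j$ with positive $i$-th weight lies in $-\sigma_I$ but not in $-\sigma_{I\setminus\{i\}}$. By (1) it does not lie in $\Xi_i$. This is (ii). Hence
$$\Gamma(U_I(a),F)\cong\Gamma(U_I(c),F)=0.$$

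Now let $x\in W$. Since $W$ is open and $(b_i)_{i\in I}$ is independent, there is $a\in W$ with $a_i<x_i$ and $a_i\notin\mathbb Z$ for all $i\in I$. Then
$$x\in U_I(a)\subset a+\sigma_I^\vee\subset a+\tau^\vee\subset W.$$
So $W$ is covered by null sets of the above form. Their finite intersections have the same form, because $U_I(a)\cap U_I(a')=U_I(\max(a,a'))$. By Čech descent, $W$ is null.

*Case 2: $\tau\neq\{0\}$, and $\tau\cap\sigma_I=\{0\}$ for all $I\in K$.* The set $W$ is a nonempty open polyhedron different from $V$. Write $W=\{\max_jg_j<0\}$ with nonconstant affine functions $g_j$.

Each $g_j$ is bounded above on a translate of $\tau^\vee$, so $-dg_j\in\tau\setminus\{0\}$. As $\tau$ is pointed, every convex combination of the $-dg_j$ also lies in $\tau\setminus\{0\}$. So Lemma 3 applies with $T=\infty$ and $\Xi_j=\bigcup_{I\in K}(-\sigma_I)$. It gives $\Gamma(W,F)\cong\Gamma(V,F)=0$. ∎

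**Proof of the Theorem.** The functor $\Phi:\operatorname{QCoh}(Y)\to\operatorname{Sh}(V/M)$ is a colimit-preserving functor between presentable categories, so it has a right adjoint $\Psi$. It is fully faithful by Proposition 2, and it takes values in $\operatorname{Sh}_\Lambda(V/M)$ by Lemma 1(b).

Given $F\in\operatorname{Sh}_\Lambda(V/M)$, let $F'$ be the cone of the counit $\Phi\Psi F\to F$. Then $SS(F')\subset\Lambda$. By full faithfulness, $\operatorname{Hom}(\Phi E,F')=0$ for all $E\in\operatorname{QCoh}(Y)$. By (3), $p^{-1}F'$ satisfies the hypothesis of Proposition 5. Thus $F'=0$, and $F\cong\Phi\Psi F$.

Compatibility with restriction holds by the construction in §3. ∎

## 6. Two consequences

The explicit form of $\Phi$ recovers two further known results.

**Generation by line bundles.** The stalk of $\Phi_V\mathcal E$ at $p(x)$ is $\Gamma(Y,\mathcal E\otimes\mathcal O(\lceil x\rceil))$. Since $\Phi_V$ is an equivalence, these complexes all vanish only when $\mathcal E=0$. So the line bundles $\mathcal O(-\lceil x\rceil)$, for $x\in V$, generate $\operatorname{QCoh}(Y)$. For $V=M_{\mathbb R}$ this is generation by the Bondal–Thomsen collection; compare [B, Z1, HHL].

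**Monodromy.** For $a\in\mathbb Z^n$ we have $\lceil x+a\rceil=\lceil x\rceil+a$. So translation by $a$ identifies $\Phi_{V+a}\mathcal E$ with $\Phi_V(\mathcal E\otimes\mathcal O(a))$. The monodromy of the family of skeleta is therefore tensor product with line bundles, as in [H] and [S].
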